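# One rule bounds a mixed linear system: a short proof of Bromberger's reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bromberger (2018) showed that a system of linear inequalities in rational and integer variables reduces in polynomial time to an equisatisfiable bounded system, without a priori bounds and with conversion of certificates. We derive his theorem from one rule. Take a nonzero integer vector $r$ along which no left-hand side increases, delete the inequalities whose left-hand side decreases, and confine one variable to one period of $r$. At most $n$ applications give a bounded equisatisfiable system in the original variables. The proof uses only linear feasibility tests and does not distinguish integer from rational variables. Bromberger's exact statement, with his normal form and eliminated variables, is a short consequence.

## 1. The theorem

Let $A\in\mathbb Q^{m\times n}$, $b\in\mathbb Q^m$ and $n=n_1+n_2$. We use the following terms, as in [1].

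- A *solution* of $Ax\le b$ is a rational solution. It is *mixed* if it lies in $M=\mathbb Q^{n_1}\times\mathbb Z^{n_2}$. Two systems are *equisatisfiable* if both or neither have a mixed solution.
- A row or variable is *bounded* in a system if its values on the solutions are bounded above and below. A system is *bounded* if all its variables are, and *double-bounded* if all its rows are.
- A *certificate of unsatisfiability* is a rational row vector $w\ge0$ with $wA=0$ and $wb<0$.
- A *mixed transformation* is a rational matrix $V=\begin{pmatrix}W&*\\0&U\end{pmatrix}$, with $W$ invertible of order $n_1$ and $U$ unimodular of order $n_2$. Its inverse has the same form, so $VM=M$.
- A matrix is in *Mixed-Echelon-Hermite form* if it equals $\left(\begin{array}{cc|c}I&0&0\\ *&0&H'\end{array}\right)$, where the bar follows column $n_1$ and $H'$ is in Hermite normal form, possibly with trailing zero columns. Its nonzero columns are linearly independent.

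The main result of [1] is spread over Lemmas 8, 16, 18 and 22 and Corollaries 9, 14 and 23 of the arXiv version. Collected, it reads as follows.

**Theorem 1 (Bromberger).** *From $Ax\le b$ one can compute in polynomial time a subsystem $Dx\le u$, with its rows suitably ordered, and a mixed transformation $V$ with the following properties.*

**(a)** *$Dx\le u$ is double-bounded. If $Ax\le b$ has a solution, the rows of $D$ are exactly its bounded rows.*

**(b)** *$H=DV$ is in Mixed-Echelon-Hermite form, and every variable of $Hy\le u$ is bounded or has a zero column. After the zero columns are dropped, the system is bounded and branch-and-bound terminates on it.*

**(c)** *The systems $Ax\le b$, $Dx\le u$ and $Hy\le u$ are equisatisfiable. Mixed solutions can be converted between them in polynomial time.*

**(d)** *The three systems have the same certificates of unsatisfiability, up to zero multipliers on the deleted rows.*

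If $Ax\le b$ has no solution, everything is vacuously bounded and one may equally take $D=A$.

## 2. Earlier proofs and what is new

**Bromberger's proof** [1], also presented in his thesis [2], splits the rows into bounded and unbounded ones. Four lemmas resting on Farkas' lemma analyse this split. To recover a mixed solution, he changes variables by the normal form of Christ and Hoenicke [3] and fixes the bounded variables. He then shows that the rest is unbounded in every direction and applies the Bromberger–Weidenbach cube test. His transformation is still cited as the way to make branch-and-bound complete in an SMT solver [4].

**Geometric arguments.** The simplest related arguments I know use the recession cone, in one of two ways.

- *The whole cone at once.* For integer variables, Verdoolaege's library isl [5] finds the span of the cone and separates it by a unimodular change of basis. It solves the bounded part and rounds inside a full-dimensional cone. Bobot et al. [6] give a related procedure that treats one bounded direction at a time.
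- *One direction at a time.* One projects along an integer recession direction and keeps the inequalities constant along it. This is a standard induction, used recently in [7] for existence theorems and in [8] in fixed dimension. Each step introduces a new lattice. A polynomial bound in variable dimension would also have to control the numbers through up to $n$ successive changes of basis.

**A priori bounds** [9] also give a bounded equisatisfiable system. They use worst-case estimates of solution size, which Theorem 1 is designed to avoid, and they give neither (a) nor (b).

**What is new.** We replace the projection along a direction by a restriction to one period of that direction. The lattice and the surviving rows then never change. This gives the following form of the reduction.

**Theorem 2.** *From $A$ alone one can select in polynomial time the rows of a subsystem $Dx\le u$, distinct indices $j_1,\dots,j_k$ and positive integers $p_1,\dots,p_k$ with the following properties.*

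**(i)** *The system*
$$Dx\le u,\qquad 0\le x_{j_t}\le p_t\quad(t=1,\dots,k)\tag{B}$$
*is bounded.*

**(ii)** *Any solution of $Dx\le u$ can be moved in polynomial time to a solution of* (B)*, and also to a solution of $Ax\le b$. Each move adds an integer vector in $\ker D$.*

**(iii)** *Any certificate of unsatisfiability for $Ax\le b$ or for* (B) *restricts to one for $Dx\le u$.*

Adding an integer vector preserves $M$, and both $Ax\le b$ and (B) contain $Dx\le u$. So Theorem 2 is already a polynomial reduction to an equisatisfiable bounded system, with solutions and certificates converted in both directions.

All the structural arguments above need a change of lattice basis to reach a bounded system. The proof of Theorem 2 needs none, so there is no growth of coefficients to control. It also does not use Farkas' lemma, a cube or rounding lemma, the span of the cone, or a prior classification of the rows.

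Each half of the rule is classical. Dropping the constraints that hold far out in some direction occurs in Cooper's quantifier elimination [10]. Reducing a point modulo integer recession directions occurs in Meyer's work [11]. I know of no earlier proof that combines them in this way.

**Imported results.** Theorem 2 uses one textbook algorithm.

> **(LP)** (Khachiyan; [12, Ch. 13].) In polynomial time one can decide whether a rational linear system has a real solution, and if so find a rational one.

The normal form in Theorem 1(b) is defined through Gaussian elimination and the Hermite normal form. To compute it, and for nothing else, we use the same algorithms as [1].

> **(NF)** ([12, §3.3 and §5.3], [13].) Let $K$ be a rational matrix. In polynomial time one can move a row basis of $K$ to the top and find an invertible $W$ with $KW=\begin{pmatrix}I&0\\ *&0\end{pmatrix}$. One can likewise find a unimodular $U$ with $KU$ in Hermite normal form.

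The usual statements of (NF) assume full row rank. Apply them to the row basis. The other rows are combinations of the basis, so they vanish on the same trailing columns.

## 3. Proof of Theorem 2

A *ray* of a system $Cx\le c$ is a nonzero integer vector $r$ with $Cr\le0$. Start from $Ax\le b$ and apply the following rule for as long as possible.

> **Rule.** Take a ray $r$ of the current system and an index $j$ with $r_j\ne0$. Delete every inequality $ax\le\beta$ with $ar<0$. Add $0\le x_j\le|r_j|$.

To look for a ray, apply (LP) to the $2n$ systems $Cz\le0,\ z_j=\pm1$, and clear the denominators of any solution found.

**Running time.** Once both bounds on $x_j$ are present, every ray has $r_j=0$. So these bounds are never deleted, and $j$ is never chosen again. Hence there are $k\le n$ rounds, and the final system has the form (B). The tests involve only rows of $A$ and signed unit vectors, and they ignore the right-hand sides. So one polynomial in the length of $A$ bounds the cost of every test and the length of every ray.

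**Proof of (i).** Suppose the final system $Cx\le c$ had solutions $x^1,x^2,\dots$ with $\|x^i\|_\infty\to\infty$. A limit point $z$ of $x^i/\|x^i\|_\infty$ satisfies $Cz\le0$ and has a coordinate $\pm1$. So one of the tests would have found a ray.

**Proof of (ii).** Say that round $t$ uses the ray $r^t$ and the index $j_t$, and deletes the block $A_tx\le b_t$, which may be empty. Then $p_t=|r^t_{j_t}|>0$, and every entry of $A_tr^t$ is negative. A row that survives a round is orthogonal to that round's ray. Therefore
$$Dr^s=0\ \text{ for all }s,\qquad r^s_{j_t}=0\ \text{ for }s>t,\qquad A_tr^s=0\ \text{ for }s<t.\tag{1}$$

Let $x$ solve $Dx\le u$. Adding multiples of the rays does not change $Dx$. We add them in two opposite orders.

- *Forward sweep.* For $t=1,\dots,k$, add the integer multiple of $r^t$ that brings $x_{j_t}$ into $[0,p_t)$. By (1), the remaining steps do not change $x_{j_t}$. The result solves (B).
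- *Backward sweep.* For $t=k,\dots,1$, add an integer multiple of $r^t$ large enough that $A_tx\le b_t$. By (1), the remaining steps do not change $A_tx$. The result solves $Ax\le b$.

The forward multiplier is $\pm\lfloor x_{j_t}/p_t\rfloor$. For the backward multiplier, take the maximum of $0$ and the numbers $\lceil(ax-\beta)/|ar^t|\rceil$ over the inequalities $ax\le\beta$ of block $t$. If $L$ is the length of $(A,b)$, each step multiplies $1+\|x\|_\infty$ by at most $2^{\operatorname{poly}(L)}$ and changes no denominator. There are at most $n$ steps, so both sweeps take polynomial time.

**Proof of (iii).** Let $w\ge0$ and $wA=0$. If $w$ vanishes on the blocks before $t$, then (1) gives $0=wAr^t=w_tA_tr^t$, where $w_t$ is the part of $w$ on block $t$. Hence $w_t=0$. By induction, $w$ is supported on the rows of $D$.

Now take a certificate for (B), with multipliers $w$ on $D$ and $\lambda_t,\mu_t$ on the upper and lower bounds of $x_{j_t}$. Then
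$$wD+\sum_t(\lambda_t-\mu_t)e_{j_t}^{\mathsf T}=0,\qquad wu+\sum_t\lambda_tp_t<0.$$
Multiply the equation by $r^k,\dots,r^1$ in turn. By (1), this gives $\lambda_t=\mu_t$ for $t=k,\dots,1$. So $wD=0$, and the inequality gives $wu<0$. ∎

## 4. Proof of Theorem 1

Take $Dx\le u$ from Theorem 2.

**(a)** The forward sweep preserves $Dx$ and ends in the bounded system (B). So the rows of $D$ are bounded in $Dx\le u$, and therefore in $Ax\le b$.

Conversely, suppose $Ax\le b$ has a solution, and start the backward sweep there. The multiplier of $r^t$ may be as large as we like, and the remaining steps do not change $A_tx$. So every row of $A_t$ is unbounded below in $Ax\le b$.

**(b)** We build $V$ as in [3] and [1]. Write $D=(D_1\mid D_2)$, split after column $n_1$. By (NF), after reordering rows, there is an invertible $W$ with
$$D_1W=\begin{pmatrix}I&0\\F&0\end{pmatrix}.$$
Split $D_2=\begin{pmatrix}E\\G\end{pmatrix}$ into the same row blocks. By (NF) again, after reordering the lower rows, there is a unimodular $U$ with $(G-FE)U$ in Hermite normal form. Then
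$$V=\begin{pmatrix}W&-W\binom E0U\\0&U\end{pmatrix}\qquad\text{gives}\qquad H=DV=\left(\begin{array}{cc|c}I&0&0\\F&0&(G-FE)U\end{array}\right).$$

The nonzero columns of $H$ are linearly independent. So their variables are linear functions of $Hy=D(Vy)$, which by (a) is bounded on the solutions of $Hy\le u$.

These variables therefore lie in $[-N,N]$ for some integer $N$. Each branching strictly shortens one variable's interval and keeps its endpoints integral. So the branch-and-bound tree has depth at most $2Nn$.

**(c)** A mixed solution of $Ax\le b$ solves $Dx\le u$, and the backward sweep converts in the other direction. Since $VM=M$, the substitution $x=Vy$ matches the mixed solutions of $Dx\le u$ with those of $Hy\le u$.

**(d)** By the proof of (iii), the certificates for $Ax\le b$ are those for $Dx\le u$ padded with zeros. Since $V$ is invertible, $wD=0$ if and only if $wH=0$. ∎

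## 5. An example and three remarks

Consider the integer system
$$1\le3x_1-2x_2\le2,\qquad x_1\ge100,\qquad x_3\ge x_1+x_2.$$
The ray $r^1=(0,0,1)$ replaces the last inequality by $0\le x_3\le1$. The vector $r^2=(2,3,0)$ has now become a ray, and it replaces $x_1\ge100$ by $0\le x_1\le2$. The resulting system is bounded and has the solution $(1,1,0)$. The backward sweep adds $50r^2$ and then $252r^1$. This gives the solution $(101,151,252)$ of the original system.

**1. The added bounds are not a priori bounds.** They depend neither on $b$ nor on the variable types. As the example shows, the original system need not have any solution within them.

**2. The rule confines exactly as many variables as Bromberger eliminates.** By (1), the rays are linearly independent and lie in $\ker D$. No nonzero rational vector of $\ker D$ vanishes at all of $j_1,\dots,j_k$, since it would scale to a ray of (B). So $k=n-\operatorname{rank}D$, which is the number of zero columns of $H$.

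**3. The cube-test lemma becomes a corollary.** Lemma 5 of [1], which is imported there, says that a system unbounded in every direction has an integer solution. Such a system has a solution, and by (a) the matrix $D$ has no nonzero row. So $x=0$ solves $Dx\le u$, and the backward sweep moves it to an integer solution.
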